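# The confining trailing string of an accelerated quark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the holographic string attached to a heavy quark that follows an arbitrary timelike trajectory in a confining vacuum. Starting from a stationary string, we show that the nonlinear solution exists along the whole trajectory. The force on the quark is the sum of a universal drag term, an inertial term, and the time derivative of a remainder that we bound explicitly. The bound is uniform in time and depends only on the quark mass and the total variation of the rapidity. The drag is determined by the instantaneous velocity and by one constant null vector, fixed by the initial state. We also obtain an exact lower bound on the energy loss. For slow accelerations we construct the string to all orders in derivatives and compute the radiation reaction force. Finally, we show that the Ward identity between drag force and retarded correlator, previously found to fail for generic string orientations, holds for each orientation, and we characterize the averages over orientations that preserve it.

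## 1. Introduction, summary and discussion

Gauge/gravity duality describes a heavy quark in a strongly coupled large-$N$ gauge theory as the endpoint of a classical string. The force on the quark is the flux of momentum through that endpoint. Computing it for a given trajectory means solving a nonlinear wave equation with a moving boundary.

### 1.1 Trailing strings and accelerated quarks

For uniform motion through a plasma, the solution is the trailing string of [2, 3]. In the vacuum of a conformal theory much more is known. Mikhailov [4] found the retarded string in $AdS$ for any timelike trajectory. From it, Chernicoff, García and Güijosa [5] derived an equation of motion for a quark of finite mass, which generalizes the Lorentz–Dirac equation.

These results rely on the $AdS$ geometry. In non-conformal backgrounds, accelerated quarks have been studied on special trajectories, such as uniform rotation and linear acceleration [6, 7].

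### 1.2 The confining vacuum: the need to go beyond uniform motion

Kiritsis, Mazzanti and Nitti [1] found the trailing string of a static or uniformly moving quark in a confining geometry. It approaches the minimum of the string-frame scale factor, the *confining horizon*, and runs to infinity along an arbitrary spatial direction. They also computed the linear response. The transverse friction coefficient equals the confining string tension, and the longitudinal modes are gapped.

Two questions remain. First, the stationary analysis allows every string direction at every velocity. It therefore does not predict the force on a quark whose velocity has changed by a finite amount.

Second, the velocity derivative of the drag force must equal minus the friction matrix. In [1] this Ward identity was found to fail for a generic string direction. It held for a string parallel to the velocity, and after averaging over the velocity of a "shadow quark" at infinity. The authors asked whether other consistent averages exist, and what general condition guarantees consistency.

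We answer both questions by treating an arbitrary trajectory.

### 1.3 The accelerated trailing string: summary and discussion of results

The string-frame metric and the local string tension are

$$
ds^2=b^2(r)\left(dr^2+\eta_{\mu\nu}dx^\mu dx^\nu\right),\qquad w(r)=\frac{b^2(r)}{2\pi\ell_s^2}. \tag{1.1}
$$

The minimum $\sigma=w(r_m)$ is the confining string tension. The string ends at a fixed radius $0<r_q<r_m$, so the quark has a finite mass. We define

$$
R=\sqrt{w^2-\sigma^2},\qquad \mu=\int_{r_q}^{r_m}R\,dr. \tag{1.2}
$$

The mass $\mu$ is half the constant term in the long-distance quark–antiquark potential [8].

The trajectory $x(\tau)$ has proper time $\tau$, four-velocity $u$ and acceleration $a$. For $\tau\le0$ the quark has constant velocity $u_0$, and the string is stationary and points along a unit vector $e_0$ orthogonal to $u_0$. The initial state defines the constant null vector $n=u_0+e_0$. At each later time we set

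$$
\hat n=\frac{n}{-n\cdot u},\qquad e=\hat n-u,\qquad \Theta(\tau)=\int_0^\tau|a|\,d\tau'. \tag{1.3}
$$

Thus $e$ is a unit vector orthogonal to $u$, and $\Theta$ is the total variation of the rapidity. For any vector $V$, we denote by $V_T$ its projection orthogonal to both $u$ and $e$.

#### *Arbitrary motion*

1. The nonlinear string solution exists and is unique along the whole trajectory.

2. The four-force exerted by the string on its endpoint is
$$
F=\sigma e-\mu a-\frac{d\Delta}{d\tau}, \tag{1.4}
$$
where, at all times,
$$
\sqrt{(\hat n\cdot\Delta)^2+\Delta_T^2}\le\mu\left(e^{2\Theta}-1\right),\qquad |u\cdot\Delta|\le\mu\left(e^{\Theta}-1\right)^2. \tag{1.5}
$$
This is our main result. It controls all four components of $\Delta$, and the acceleration need not be small or slowly varying.

3. Suppose the quark settles to a velocity $\vec v$, in a frame where $n\propto(1,\vec n)$. The three-force averaged over any later interval of length $T$ is then
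$$
\vec f(\vec v,\vec n)=\sigma\left[\frac{1-v^2}{1-\vec n\cdot\vec v}\,\vec n-\vec v\right] \tag{1.6}
$$
up to $O(1/T)$, whatever the intermediate history. This is the force of the stationary string that points along $\vec n-\vec v$.

4. Suppose the quark starts at rest and is displaced by $(x_\parallel,\vec x_\perp)$ in a time $t$, with $x_\parallel$ along the initial string. For every trajectory, the work done on the string obeys
$$
W\ge-\sigma x_\parallel+\frac{\sigma\,x_\perp^2}{t-x_\parallel}-\mu. \tag{1.7}
$$

For a thin string in flat space with no incoming waves, $F=\sigma e$ follows at once from d'Alembert's solution. Such reasoning is standard in classical string models of hadrons [9], and in its linear form goes back to Lamb [10]. It does not apply to the holographic string, where outgoing waves scatter back and the gapped mode can be radiated. Equation (1.5) bounds the accumulated effect of all these processes.

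#### *Slowly varying velocity*

We construct the solution to all orders in an expansion in proper-time derivatives. Through second order,

$$
F=\sigma e-\mu a+2D\left(\frac{da_T}{d\tau}-a_T^2\,\hat n\right)+\dots,\qquad
D=\sigma\int_{r_q}^{r_m}dr\,R(r)\int_{r_q}^{r}\frac{dr'}{R(r')}. \tag{1.8}
$$

This is the confining counterpart of the Lorentz–Dirac force, which in $AdS$ is proportional to $\dot a-a^2u$ [5]. Here only the acceleration transverse to the string contributes, and the Larmor term is directed along $n$ instead of $u$.

#### *Consistency of the correlators*

Equation (1.6) shows that when the velocity changes, $\vec n$ stays fixed and the string direction does not. We differentiate at fixed $\vec n$ and keep an antisymmetric contact term in the correlator. The Ward identity $\partial f^i/\partial v^j=-\eta^{ij}$ then holds for every orientation, with no averaging.

Equation (5.6) gives the necessary and sufficient condition for an average to be consistent. Every velocity-independent distribution of $\vec n$ satisfies it. The shadow-quark average of [1] is the uniform distribution.

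### 1.4 Limits of applicability

The string is a classical probe, so string breaking and closed-string emission are neglected. The bounds (1.5) and (1.7) are exact but require a finite $\mu$. They control time integrals of the force, and we do not prove that the force relaxes pointwise in time.

The expansion (1.8) is formal, in the same sense as a hydrodynamic gradient expansion. We determine each order but do not estimate the remainder. It does not describe emission of the gapped mode. Results 1–4 do not depend on it.

### 1.5 Paper structure

Section 2 sets up the problem. Section 3 derives the exact bounds, and section 4 constructs the derivative expansion. Section 5 treats the correlators and the Ward identity. Appendix A proves existence and uniqueness. Appendix B contains the second-order calculation and a check against linear response.

## 2. The trailing string with a prescribed endpoint

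We use the mostly-plus signature and make two assumptions on the background:

- $w(r)$ is smooth on $0<r<\infty$ and attains its global minimum $\sigma>0$ only at $r_m$, with $w''(r_m)>0$.
- The function $\Phi(r)=\int_{r_q}^rR\,dr'$ is unbounded both as $r\to0$ and as $r\to\infty$.

Both hold for the confining geometries with infinite radial range considered in [1]. Note that $\Phi(r_q)=0$ and $\Phi(r_m)=\mu$.

### 2.1 The stationary solution

Define $z(r)$ and $\xi(r)$, both vanishing at $r_q$, by

$$
dz=\frac{w}{R}\,dr,\qquad d\xi=\frac{\sigma}{R}\,dr. \tag{2.1}
$$

The confining horizon is at $z=\infty$, and $\xi\le z$. In covariant form, the trailing string of [1] is

$$
X=t\,u_0+\xi(z)\,e_0,\qquad r=r(z), \tag{2.2}
$$

with induced metric $b^2(-dt^2+dz^2)$. We will also use

$$
s=\frac{\sigma}{w}=\frac{d\xi}{dz},\qquad h=1-s^2=\left(\frac{dr}{dz}\right)^2. \tag{2.3}
$$

At large $z$, $h$ is asymptotic to a constant times $e^{-2\omega_gz}$. Here $\omega_g=\sqrt{w''(r_m)/\sigma}$ is the longitudinal gap.

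### 2.2 The equations for an arbitrary trajectory

Let $x(\tau)$, $\tau\in\mathbb R$, be a future-directed timelike curve of class $C^2$, with $x=u_0\tau$ for $\tau\le0$.

We use null world-sheet coordinates $\alpha\ge\beta$, with the quark at $\alpha=\beta$. Lines of constant $\beta$ are *outgoing rays*, and lines of constant $\alpha$ are *incoming rays*. Write $Z=(X,r)$, $A=\partial_\alpha Z$ and $B=\partial_\beta Z$. The Nambu–Goto equations in conformal gauge are

$$
\partial_\beta A=\partial_\alpha B=-\Gamma(A,B),\qquad A^2=B^2=0, \tag{2.4}
$$

where $\Gamma$ is the Christoffel symbol of (1.1), and $A$ and $B$ are future-directed.

At the boundary we impose $Z(\alpha,\alpha)=(x(\tau(\alpha)),r_q)$, with $\tau'(\alpha)>0$. The *retarded solution* is the one that equals (2.2) for $\beta\le0$, with $\alpha=t+z$ and $\beta=t-z$. Appendix A shows that it exists and is unique. Cusps are allowed, since $Z(\alpha,\beta)$ is regular at a cusp.

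The four $X^\mu$ equations read $\partial_\beta(w\,\partial_\alpha X)+\partial_\alpha(w\,\partial_\beta X)=0$. Hence there is a four-vector $P(\alpha,\beta)$, with $P(0,0)=0$, such that

$$
dP=+w\,dX\ \text{ along outgoing rays},\qquad dP=-w\,dX\ \text{ along incoming rays}. \tag{2.5}
$$

The difference of $P$ between two spacelike separated points is the momentum of the string between them. On the boundary, $P$ is the impulse delivered to the endpoint,

$$
I(\tau)=\int_0^\tau F\,d\tau',\qquad F^\mu=\frac{w\,(A-B)^\mu}{\tau'(\alpha)}. \tag{2.6}
$$

There $A+B=\tau'\,(u,0)$, so $A^2=B^2$ gives $u\cdot F=0$.

In the stationary region, $dP=\sigma e_0\,dt+w\,u_0\,dz$. Since $w\,dz=d\Phi+\sigma\,d\xi$,

$$
P=\sigma t\,e_0+(\Phi+\sigma\xi)\,u_0,\qquad F=\sigma e_0. \tag{2.7}
$$

From now on, $V\equiv V'$ means that $V-V'$ is a multiple of $n$. For example, $e\equiv-u$. This relation is preserved by differentiation and integration, because $n$ is constant.

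## 3. The drag force for a quark in arbitrary motion

We combine an inequality of Bogomolny type [11] with an energy measured in a moving frame. The strategy is in the spirit of the relative-energy estimates used for nonlinear wave equations [12, 13]. The estimate closes because we compare each point of the string with the quark at the same value of $n\cdot X$.

Throughout this section, "causal" means future-directed timelike, future-directed null, or zero.

### 3.1 A Bogomolny inequality

We say that a world-sheet point $q_2$ lies *beyond* $q_1$ if $\alpha_2\ge\alpha_1$ and $\beta_2\le\beta_1$. Square brackets denote the change of a quantity from $q_1$ to $q_2$.

We can reach $q_2$ by moving forward along an outgoing ray and then backward along an incoming ray. On both pieces, (2.4) and (2.5) give

$$
dP=wV,\qquad dX=\pm V,\qquad V\ \text{causal},\qquad -V^2=dr^2 .
$$

Since $w\ge\sigma$, it follows that

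$$
[P+\sigma X]\ \text{ is causal}. \tag{3.1}
$$

Now let $U$ be any future-directed unit timelike vector, and $E$ a unit vector orthogonal to it. Then $-U\cdot V\ge\sqrt{(E\cdot V)^2+dr^2}$. Using $w=\sqrt{\sigma^2+R^2}$ and the Cauchy–Schwarz inequality, we get $-U\cdot dP\ge\sigma|E\cdot dX|+R|dr|$. Integration gives

$$
-U\cdot[P]-\sigma E\cdot[X]\ge\big|[\Phi]\big|. \tag{3.2}
$$

Suppose in addition that $n\cdot[X]=0$. Choosing $E=n/(-n\cdot U)-U$ turns (3.2) into $-U\cdot[P-\sigma X]\ge|[\Phi]|$. This holds for every $U$, so

$$
n\cdot[X]=0\quad\Longrightarrow\quad [P-\sigma X]\ \text{ is causal, and }\ -[P-\sigma X]^2\ge[\Phi]^2. \tag{3.3}
$$

### 3.2 The energy along an incoming ray

Fix a time $\tau_f>0$. Let $\mathcal C$ be the incoming ray that reaches the quark at $\tau_f$, oriented toward the future. Its early part lies in the stationary region and comes from $z=\infty$.

The function $-n\cdot X$ is non-decreasing along every ray and strictly increasing along the quark trajectory. To each point $q$ of $\mathcal C$ we can therefore assign a proper time $\lambda\le\tau_f$ by

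$$
n\cdot x(\lambda)=n\cdot X(q). \tag{3.4}
$$

This label is non-decreasing along $\mathcal C$.

The point $q$ lies beyond the boundary point of proper time $\lambda$. The condition on $\alpha$ is just $\lambda\le\tau_f$. For the condition on $\beta$, follow the outgoing ray through $q$ back to the quark. This cannot increase $-n\cdot X$, so that ray left the quark no later than $\lambda$.

We can thus apply (3.3) to

$$
p=P(q)-I(\lambda)-\sigma\big(X(q)-x(\lambda)\big). \tag{3.5}
$$

The vector $p$ is causal and $-p^2\ge\Phi^2$, with $\Phi$ evaluated at $q$. On the early part of $\mathcal C$ we have $\lambda=t-\xi<0$, and (2.2) and (2.7) give $p=\Phi u_0$.

In all expressions along $\mathcal C$, the quantities $u$, $a$, $F$, $\hat n$, $e$ and the transverse projection are evaluated at $\lambda$. Let $\bar n=u-e$ be the second null vector of this frame. We decompose

$$
dX=\tfrac12\bar n\,d\lambda+\tfrac12\hat n\,d\nu+dX_T. \tag{3.6}
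$$

The first coefficient follows from (3.4), and the second defines $d\nu=-\bar n\cdot dX\ge0$. Because $\mathcal C$ is null in five dimensions,

$$
d\lambda\,d\nu=dX_T^2+dr^2. \tag{3.7}
$$

By (2.5), $dp=-(w+\sigma)\,dX-(F-\sigma u)\,d\lambda$. Since $u\cdot F=0$, the energy $\mathcal E=-u\cdot p$ obeys an equation from which the unknown force drops out:

$$
d\mathcal E=-a\cdot p\,d\lambda-dH,\qquad dH=\tfrac12(w-\sigma)\,d\lambda+\tfrac12(w+\sigma)\,d\nu. \tag{3.8}
$$

From (3.7), $dH\ge R\sqrt{d\lambda\,d\nu}\ge R|dr|$, with equality on the early part of $\mathcal C$. Let $H$ be the integral of $dH$ from the far end of $\mathcal C$, where $\Phi\to\mu$, up to $q$. Then

$$
H\ge|\mu-\Phi|,\qquad \mathcal E\ge|\Phi|. \tag{3.9}
$$

Set $S=\mathcal E+H$, so that $S\ge\mu$ everywhere and $S=\mu$ on the early part of $\mathcal C$. By (3.9),

$$
S^2-\mathcal E^2+\Phi^2=H^2+2H\mathcal E+\Phi^2\ge(H+|\Phi|)^2\ge\mu^2 .
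$$

The part of $p$ orthogonal to $u$ therefore has squared length

$$
\mathcal E^2+p^2\le\mathcal E^2-\Phi^2\le S^2-\mu^2 .
$$

Since $a\cdot u=0$, equation (3.8) gives

$$
dS\le\sqrt{S^2-\mu^2}\;|a|\,d\lambda. \tag{3.10}
$$

On any maximal interval where $S>\mu$, the function $\operatorname{arccosh}(S/\mu)$ starts from zero and grows no faster than $\Theta(\lambda)$. We conclude that on all of $\mathcal C$

$$
\mathcal E+H\le\mu\cosh\Theta(\tau_f). \tag{3.11}
$$

### 3.3 The force on the quark

Define

$$
\Delta(\tau)=\int_0^\tau(\sigma e-\mu a-F)\,d\tau', \tag{3.12}
$$

so that (1.4) holds. We first express $\Delta$ as an integral along $\mathcal C$.

On this ray, $d(P+\sigma X)=-(w-\sigma)\,dX$. In the stationary region,

$$
P+\sigma X=\Phi\,u_0+\sigma(t+\xi)\,n. \tag{3.13}
$$

Integrating from the far end of $\mathcal C$, we find at time $\tau_f$

$$
I+\sigma x\equiv\mu u_0-\int_{\mathcal C}(w-\sigma)\,dX .
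$$

The integral converges because $w-\sigma$ decays exponentially in $z$. On the other hand, (3.12) gives $\Delta\equiv-\sigma x-\mu(u-u_0)-I$. Equation (3.6) gives $dX\equiv u(\lambda)\,d\lambda+dX_T$. With $u_f=u(\tau_f)$, we obtain

$$
\Delta(\tau_f)\equiv\int_{\mathcal C}(w-\sigma)\big(u(\lambda)\,d\lambda+dX_T\big)-\mu\,u_f. \tag{3.14}
$$

To estimate this, write $\Theta=\Theta(\tau_f)$ and introduce

$$
m=\int_{\mathcal C}(w-\sigma)\,d\lambda,\qquad \bar m=\int_{\mathcal C}(w+\sigma)\,d\nu,\qquad j=\int_{\mathcal C}R\,|dX_T| .
$$

Equation (3.11) implies $m+\bar m\le2\mu\cosh\Theta$. The Cauchy–Schwarz and triangle inequalities, together with (3.7) and $\int_{\mathcal C}R|dr|\ge\mu$, give

$$
\sqrt{m\bar m}\ge\int_{\mathcal C}R\sqrt{dX_T^2+dr^2}\ge\sqrt{j^2+\mu^2}.
$$

Eliminating $\bar m$,

$$
m^2+j^2+\mu^2\le2\mu m\cosh\Theta. \tag{3.15}
$$

It follows that

$$
m\le\mu e^\Theta,\qquad (m-\mu)^2+j^2\le2\mu m(\cosh\Theta-1)\le\mu^2(e^\Theta-1)^2. \tag{3.16}
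$$

Now define $\|V\|^2=(\hat n\cdot V)^2+V_T^2$, using the frame at $\tau_f$. This seminorm vanishes exactly on the multiples of $n$. It has two further properties.

- If $n\cdot V=0$, then $\|V\|^2=V^2$. This applies to $dX_T$ at every $\lambda$.
- We have $\|u(\lambda)-u_f\|\le e^\Theta-1$. To see this, let $k=-\hat n\cdot u(\lambda)$ and $l=|u(\lambda)_T|$, both in the frame at $\tau_f$. The normalization of $u(\lambda)$ gives $k^2+l^2+1=2k\cosh y$, where $y\le\Theta$ is the relative rapidity of the two velocities. The step from (3.15) to (3.16) then gives $(k-1)^2+l^2\le(e^\Theta-1)^2$.

We rearrange (3.14) as

$$
\Delta\equiv\left\{(m-\mu)u_f+\int_{\mathcal C}(w-\sigma)\,dX_T\right\}+\int_{\mathcal C}(w-\sigma)\big(u(\lambda)-u_f\big)\,d\lambda .
$$

Since $w-\sigma\le R$, the term in braces has seminorm at most $\sqrt{(m-\mu)^2+j^2}$. The last term has seminorm at most $m(e^\Theta-1)$. By (3.16),

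$$
\|\Delta\|\le\mu(e^\Theta-1)+\mu e^\Theta(e^\Theta-1)=\mu\left(e^{2\Theta}-1\right). \tag{3.17}
$$

As $\tau_f$ was arbitrary, this is the first bound in (1.5).

For the remaining component, note that $u\cdot\dot\Delta=0$. Writing $a=a_Le+a_T$ and using $e=\hat n-u$,

$$
\frac{d}{d\tau}(u\cdot\Delta)=a_T\cdot\Delta+a_L\,\hat n\cdot\Delta-a_L\,u\cdot\Delta. \tag{3.18}
$$

The right-hand side is at most $|a|\,(\|\Delta\|+|u\cdot\Delta|)$ in absolute value. By Grönwall's inequality, $|u\cdot\Delta|$ is bounded by the solution of

$$
\frac{dg}{d\Theta}=g+\mu\left(e^{2\Theta}-1\right),\qquad g(0)=0 .
$$

This solution is $g=\mu(e^\Theta-1)^2$, which completes the derivation of (1.5).

### 3.4 Late-time, adiabatic and sudden limits

**Late times.** If the acceleration vanishes after some time, then $\Theta$, $u$ and $e$ are constant from then on. The integral of $F-\sigma e$ over any later interval is a difference of two values of $\Delta$. It is therefore bounded independently of the interval.

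To convert to the three-force, we divide by $\gamma=u^0$ and use $\hat n=(1,\vec n)/[\gamma(1-\vec n\cdot\vec v)]$. This gives (1.6). The stationary string with this force lies in the plane spanned by $u$ and $n$, so at fixed time it points along $\vec n-\vec v$.

For example, take a quark that starts at rest and ends up moving perpendicular to its initial string. It feels the mean force $\sigma(1-v^2)\vec n-\sigma\vec v$. The friction $-\sigma\vec v$, found in linear response in [1], is thus exact at every speed.

**Adiabatic limit.** Rescaling a trajectory as $x(\tau)\to T\,x(\tau/T)$ leaves $\Theta$ unchanged. The impulse of $\sigma e$ grows linearly with $T$, while the other two terms in (1.4) contribute a bounded impulse.

**Sudden limit.** From (2.6) and (A.1), $F^\mu=w\,(A^\mu+(u\cdot A)u^\mu)/(-u\cdot A)$. Since $A$ is null, $|F|\le w(r_q)$. A kick of rapidity $\Theta$ along $e_0$, of vanishing duration, therefore transfers no impulse. It leaves $\Delta=\mu(u_0-u)$, with $\|\Delta\|=\mu(e^\Theta-1)$. Hence (3.17) cannot be improved by more than a factor $e^\Theta+1$.

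### 3.5 A lower bound on the energy loss

We can also obtain a one-sided bound that does not involve $\Theta$.

Let $q_0$ be the point where $\mathcal C$ crosses $\beta=0$. It lies beyond the quark at $\tau_f$, and it has $t=z$. By (3.1) and (3.13),

$$
\Phi u_0+\sigma(z+\xi)\,n-I-\sigma x\quad\text{is causal}, \tag{3.19}
$$

where $I$ and $x$ are evaluated at $\tau_f$.

The vector $x-X(q_0)$ is also causal, and

$$
X(q_0)=\tfrac12(z+\xi)\,n+\tfrac12(z-\xi)(u_0-e_0),\qquad z\ge\xi .
$$

Hence $x-\frac12(z+\xi)n$ is causal, which implies $z+\xi\le x^2/(n\cdot x)$. We also have $\Phi\le\mu$ at $q_0$. Adding non-negative multiples of $n$ and $u_0$ to (3.19), we find that

$$
\mu u_0+\sigma\left(\frac{x^2}{n\cdot x}\,n-x\right)-I\quad\text{is causal}. \tag{3.20}
$$

The middle term is the impulse of $\sigma e$ along the straight line from $0$ to $x$. In every Lorentz frame, no trajectory between two events costs less energy than stationary dragging along this line, up to the initial energy $\mu u_0^0$. In the initial rest frame, with $W=-I^0$, the time component of (3.20) gives (1.7).

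## 4. The trailing string for a slowly accelerated quark

We now take a smooth trajectory and count each $\tau$-derivative of $u$ as one order. As in Mikhailov's solution [4] and in the fluid/gravity expansion [14], we extend the boundary data along null rays.

### 4.1 First-order form of the equations

Label each outgoing ray by the proper time $\tau$ at which it leaves the quark, and use $z(r)$ as the coordinate along it. Dots and primes denote $\partial_\tau$ and $\partial_z$. With $K=X'$, the conditions along outgoing rays are

$$
K^2=-h,\qquad P'=wK. \tag{4.1}
$$

Write the incoming direction as $\partial_\tau-\frac12N\partial_z$. The relation $dP=-w\,dX$ along it becomes

$$
L:=\dot X+\frac{\dot P}{w}=NK. \tag{4.2}
$$

This direction is null when $\dot X^2-N\dot X\cdot K=0$, that is, when $\dot X\cdot\dot P=0$. It is enough to impose this at $z=0$, where it reads $u\cdot F=0$, because

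$$
(\dot X\cdot\dot P)'=w\,L\cdot\dot K=wN\,K\cdot\dot K=0 .
$$

Equations (4.1) and (4.2), with $u\cdot F=0$, thus reproduce the constraints and the $X^\mu$ equations in (2.4). The radial equation follows by differentiating $A^2=0$, since $A^r\neq0$.

Integrating from the endpoint, we have

$$
L(\tau,z)=u+\frac{F}{w(z)}+\partial_\tau\int_0^z\left(1+\frac{w(y)}{w(z)}\right)K(\tau,y)\,dy. \tag{4.3}
$$

At the confining horizon the string moves in flat space, where $\partial_\alpha X$ depends only on $\alpha$. The absence of incoming waves means that this vector keeps its initial direction $n$.

To impose this, we call a function *tempered* if it and its $\tau$-derivatives grow at most polynomially in $z$. We call a vector *admissible* if it has the form $\kappa\,\hat n+h\,V$ with $\kappa$ and $V$ tempered. Our boundary condition is that every order of $K$ is admissible.

### 4.2 The solution to all orders

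At order zero, $L_0=u+F_0/w$. It is admissible only if $u+F_0/\sigma\equiv0$. Together with $u\cdot F_0=0$, this gives

$$
F_0=\sigma e,\qquad K_0=L_0=u+se=s\,\hat n+(1-s)u,\qquad N_0=1. \tag{4.4}
$$

This $K_0$ is admissible, because $1-s=h/(1+s)$. It is the stationary string with the instantaneous values of $u$ and $e$.

Suppose that $K_0,\dots,K_{k-1}$ are known and admissible. Then

$$
Q_{k-1}\equiv\int_0^\infty(w+\sigma)\,K_{k-1}\,dz \tag{4.5}
$$

converges modulo $n$. The function $1-s$ is $h$ times a tempered function. So is the tail $\int_z^\infty hV\,dy$ for any tempered $V$, because $h$ decays exponentially. The order-$k$ part of (4.3) therefore has the form

$$
\sigma L_k\equiv F_k+\dot Q_{k-1}+h\times(\text{tempered}).
$$

Thus $L_k$ is admissible if and only if $F_k\equiv-\dot Q_{k-1}$. Imposing $u\cdot F_k=0$ fixes

$$
F_k=-\dot Q_{k-1}-(u\cdot\dot Q_{k-1})\,\hat n. \tag{4.6}
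$$

This expression is unchanged when a multiple of $n$ is added to $Q_{k-1}$.

For an admissible $L=\kappa\hat n+hV$ we have

$$
N^2=-\frac{L^2}{h}=-2\kappa\,\hat n\cdot V-hV^2 ,
$$

which is tempered. Since $N_0=1$, the coefficients of $1/N$ are tempered through order $k$. Hence $K_k=(L/N)_k$ is admissible, and the induction closes.

Conversely, if $K$ is admissible, then $N=(u\cdot L)/(u\cdot K)$ is tempered order by order, so $L=NK$ must be admissible. The expansion about (4.4) therefore exists and is unique. Each order is local in $\tau$ and is obtained by quadratures.

### 4.3 Inertia and radiation reaction

From (4.4), $(w+\sigma)K_0\equiv wh\,u$. Since $wh\,dz=R\,dr$,

$$
Q_0\equiv\mu u,\qquad F_1=-\mu a. \tag{4.7}
$$

The inertial mass is $\mu$ in every direction, in agreement with (1.4). The next order is computed in appendix B:

$$
Q_1\equiv-2D\,a_T,\qquad D=\int_{r_q}^{r_m}R\,\xi\,dr. \tag{4.8}
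$$

Inserting this in (4.6) and using $u\cdot\dot a_T=-a_T^2$ gives (1.8). A quark driven by an external force obeys $F_{\rm ext}+F=0$, or

$$
\frac{d}{d\tau}\left(\mu u-2D\,a_T\right)=F_{\rm ext}+\sigma e-2D\,a_T^2\,\hat n+\dots \tag{4.9}
$$

The coefficient $D$ is positive. It is the first moment, along the flux tube, of the mass distribution $R\,dr$. Unlike $\mu$, it stays finite as $r_q\to0$ in an asymptotically $AdS$ geometry, where $R\,\xi=O(r)$ near the boundary.

## 5. Boundary correlators and drag force consistency

### 5.1 The correlators at fixed $n$

We use the following results of [1] for a static quark with infalling conditions at $r_m$. Displacements parallel and transverse to the string decouple. They produce the forces $\delta F_{L,T}=-G^{L,T}(\omega)\,\delta x_{L,T}$, where

$$
G^T=-i\sigma\omega+O(\omega^2),\qquad G^L=O(\omega^2). \tag{5.1}
$$

The infalling condition keeps $n$ fixed. Indeed, at large $z$ the transverse wave depends only on $t-z$, and so it does not change $(\partial_t+\partial_z)X$.

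Now perturb a uniformly moving quark by $\delta x(\tau)$, with $\tau$ the unperturbed proper time. Besides the rest-frame response, there are two kinematic terms. The constraint $u\cdot F=0$ adds $\sigma(e\cdot\delta\dot x)\,u$ to the force. The proper time element is also multiplied by $1-u\cdot\delta\dot x$. Hence

$$
\delta\dot I=-G^L\,(e\cdot\delta x)\,e-G^T\,\delta x_T+\sigma\left[(e\cdot\delta\dot x)\,u-(u\cdot\delta\dot x)\,e\right]. \tag{5.2}
$$

In the laboratory frame we take $\delta x^0=0$ and $\delta x^j\propto e^{-i\omega t}$, with $t=\gamma\tau$. The three-force $f^i=dI^i/dt$ changes by $-G^{ij}\delta x^j$, where

$$
G^{ij}(\omega)=\frac1\gamma\Big[G^L(\gamma\omega)\,e^ie^j+G^T(\gamma\omega)\left(\delta^{ij}+u^iu^j-e^ie^j\right)\Big]+i\sigma\omega\left(u^ie^j-e^iu^j\right). \tag{5.3}
$$

The symmetric part is the fixed-direction correlator of [1]. The last term is a contact term which, like a magnetic force, does no work. An antisymmetric term of this size appears in appendix E of [1], where it is dropped because it vanishes in the averages considered there. It must be kept for an individual string.

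### 5.2 The Ward identity

Write $G^{ij}=-i\omega\,\eta^{ij}+O(\omega^2)$. From (5.1) and (5.3),

$$
\eta^{ij}=\sigma\left[\delta^{ij}+(u+e)^i(u-e)^j\right]
=\sigma\left[\delta^{ij}+\frac{2n^iv^j}{1-\vec n\cdot\vec v}-\frac{(1-v^2)\,n^in^j}{(1-\vec n\cdot\vec v)^2}\right], \tag{5.4}
$$

where $n^i$ are the components of the unit vector $\vec n$. Differentiating (1.6) gives

$$
\left.\frac{\partial f^i}{\partial v^j}\right|_{\vec n}=-\eta^{ij} \tag{5.5}
$$

for every $\vec v$ and $\vec n$. This is the full matrix form of the Ward identity derived in appendix F of [1].

In [1] the force was differentiated at fixed string direction, that is, at fixed direction of $\vec n-\vec v$. For a generic orientation this compares states with different $\vec n$. By section 3.4, no finite period of acceleration takes one of these stationary states to the other, so their difference is not a retarded response.

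The exception is a change of speed with the string parallel to the velocity, which leaves $\vec n=\pm\vec v/v$ unchanged. This is the one fixed-direction case found to be consistent in [1].

### 5.3 Averaging over string orientations

At each velocity, string directions are in one-to-one correspondence with unit vectors $\vec n$. Any average over orientations is therefore given by a normalized distribution $\rho(\vec n;\vec v)$, which we take to be differentiable in $\vec v$.

By (5.5),

$$
\frac{\partial\langle f^i\rangle}{\partial v^j}+\langle\eta^{ij}\rangle=\int d\Omega_n\,f^i\,\frac{\partial\rho}{\partial v^j}.
$$

The term $-\sigma v^i$ in $f^i$ drops out because $\rho$ is normalized. The average thus obeys the Ward identity if and only if

$$
\int d\Omega_n\,\frac{n^i}{1-\vec n\cdot\vec v}\,\frac{\partial\rho}{\partial v^j}=0\qquad\text{for all } i,j. \tag{5.6}
$$

Every distribution independent of $\vec v$ satisfies (5.6). These are also the distributions that arise dynamically. If an ensemble of stationary strings is prepared at one velocity and the quark is then accelerated, the mean force of each member is given by (1.6) with its original $\vec n$.

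The two averages considered in [1] can now be identified.

**Solid-angle average.** A uniform distribution of string directions corresponds to

$$
\rho=\frac{1-\vec n\cdot\vec v}{4\pi\,|\vec n-\vec v|^3}.
$$

It violates (5.6) already at $\vec v=0$, where $\partial\rho/\partial v^j=n^j/2\pi$.

**Shadow-quark average.** Here the string points along $\vec v_s-\vec v$, and the shadow velocity $\vec v_s$ is weighted by $d^3v_s/(1-v_s^2)^2$. This weight diverges at $|\vec v_s|=1$, so after normalization it becomes the uniform measure on the unit sphere. Thus $\vec v_s=\vec n$ and $\rho=1/4\pi$. Averaging (1.6) gives

$$
\langle\vec f\,\rangle=\sigma\left[-\frac1v+\left(\frac1{v^2}-1\right)\operatorname{arctanh}v\right]\frac{\vec v}{v}, \tag{5.7}
$$

in agreement with [1]. This is the late-time mean force on a quark prepared at rest with an isotropically distributed string and then brought to velocity $\vec v$ along any trajectory. No assumption about the motion of a second quark is needed.

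## Appendices

## A. Existence and uniqueness of the retarded solution

The argument follows the method of characteristics for two-dimensional wave maps [15]. Global results for the Cauchy problem of strings in curved space-times can be found in [16, 17]. Here we need to include the driven endpoint and to keep $r$ away from $0$ and $\infty$.

**Boundary data.** We regard $u$ as a five-vector with no radial component, and take products with the flat metric. On $\alpha=\beta$, the conditions $A+B=\tau'u$, $A^2=B^2=0$ and $\tau'>0$ give

$$
\tau'=-2\,u(\tau)\cdot A,\qquad B=-A-2(u\cdot A)\,u. \tag{A.1}
$$

We must solve (2.4) on $0\le\beta\le\alpha$, with $Z$ and $A$ given on $\beta=0$ by (2.2), and with (A.1) on the diagonal.

By (2.4), $A$ is parallel transported along incoming rays and $B$ along outgoing rays. The reflection (A.1) maps nonzero future-directed null vectors to vectors of the same kind. The constraints and the condition $\tau'>0$ are therefore preserved.

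**Local solution.** Suppose the solution is known for $\alpha\le\alpha_1$, and consider the strip $\alpha_1\le\alpha\le\alpha_1+\epsilon$, $0\le\beta\le\alpha_1$. Given continuous $Z$ and $B$ on the strip, $A$ solves a linear ordinary differential equation in $\beta$. Integrating $\partial_\alpha Z=A$ and $\partial_\alpha B=-\Gamma(A,B)$ over a length at most $\epsilon$ returns new $Z$ and $B$. For small $\epsilon$ this map is a contraction in the supremum norm.

On the remaining triangle $\alpha_1\le\beta\le\alpha\le\alpha_1+\epsilon$, all integrations have length at most $\epsilon$. The same iteration converges there, with $\tau$ included as an unknown, because $u(\tau)$ is locally Lipschitz.

This gives a unique continuation with $Z$ of class $C^1$. The step $\epsilon$ can be chosen uniformly as long as $\alpha_1$, $\tau$, $A$ and $B$ are bounded and $r$ stays in a compact subset of $(0,\infty)$.

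**Continuation.** Let the maximal solution be defined for $\alpha<\alpha_*$. Suppose that $\alpha_*$ is finite and that $\tau(\alpha)\le\tau_*<\infty$.

The estimate (3.11) uses only the solution up to the ray considered, so it holds for all $\alpha<\alpha_*$. With (3.9) it gives $|\Phi(r)|\le\mu\cosh\Theta(\tau_*)$. By our second assumption on the background, $r$ stays in a compact interval.

Every component of a null vector is bounded by its time component. Hence, for some constant $c$,

$$
|\partial_\beta\log A^0|\le c\,B^0=c\,\partial_\beta X^0,\qquad |\partial_\alpha\log B^0|\le c\,A^0=c\,\partial_\alpha X^0. \tag{A.2}
$$

The time $X^0$ increases along both families of rays, so $0\le X^0\le x^0(\tau_*)$ on $0\le\beta\le\alpha<\alpha_*$. The first inequality in (A.2) then bounds $A$ in terms of its data on $\beta=0$. Equation (A.1) bounds $B$ on the boundary, and the second inequality bounds $B$ everywhere. The solution can thus be continued past $\alpha_*$, which is a contradiction.

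Therefore either $\tau(\alpha)\to\infty$ or $\alpha_*=\infty$. In the second case $x^0(\tau(\alpha))\ge X^0(\alpha,0)=\alpha/2$, so again $\tau\to\infty$. The solution covers the whole trajectory.

## B. The force at second order

### B.1 The nonlinear calculation

From (1.3), $\dot{\hat n}=a_L\hat n$, and so $\dot e=a_Lu-a_T$. Define

$$
M(z)=\mu-\Phi=\int_z^\infty wh\,dy .
$$

We insert $K_0=u+se$ and $F_1=-\mu a$ in (4.3), and use $\int_0^zw\,dy=\Phi+\sigma\xi$. The result is

$$
L_1=g_1\,a+g_2\,\dot e,\qquad g_1=z+s\xi-\frac Mw,\qquad g_2=\xi+sz. \tag{B.1}
$$

Next, $K_1=L_1-N_1K_0$. The condition $K_0\cdot K_1=0$ gives $N_1=a_L(g_2-sg_1)/h$. Therefore

$$
K_1=\left[(1-s)(z-\xi)-\frac Mw\right]a_T+\left[z-\frac{M}{wh}\right]a_L\,(su+e). \tag{B.2}
$$

Since $su+e\equiv-(1-s)u$, equation (4.5) becomes

$$
Q_1\equiv a_T\int_0^\infty\big[wh(z-\xi)-(1+s)M\big]\,dz-a_L\,u\int_0^\infty\big[whz-M\big]\,dz. \tag{B.3}
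$$

Integration by parts, with $M'=-wh$ and $\xi'=s$, gives

$$
\int_0^\infty M\,dz=\int_0^\infty wh\,z\,dz,\qquad \int_0^\infty sM\,dz=\int_0^\infty wh\,\xi\,dz=D. \tag{B.4}
$$

The second integral in (B.3) therefore vanishes and the first equals $-2D$. This proves (4.8).

### B.2 Comparison with linear response

In the coordinate $z$, the transverse fluctuation equation of [1] is $(w\,\delta X')'+\omega^2w\,\delta X=0$. The ratio $\zeta=w\,\delta X'/(i\omega\,\delta X)$ obeys

$$
\zeta'=i\omega\left(w-\frac{\zeta^2}{w}\right),
$$

and the infalling condition is $\zeta(\infty)=\sigma$. Solving order by order,

$$
\zeta=\sigma-i\omega M+2\omega^2\int_z^\infty sM\,dy+O(\omega^3).
$$

Hence

$$
G^T=-i\omega\,\zeta(0)=-i\sigma\omega-\mu\omega^2-2iD\omega^3+O(\omega^4). \tag{B.5}
$$

The longitudinal equation has $wh$ in place of $w$. Its normalizable solution below the gap gives $G^L=-\mu\omega^2+O(\omega^4)$. Both results agree with the linearization of (1.8).

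## References

[1] E. Kiritsis, L. Mazzanti and F. Nitti, *The confining trailing string*, arXiv:1311.2611.

[2] C. P. Herzog, A. Karch, P. Kovtun, C. Kozcaz and L. G. Yaffe, *Energy loss of a heavy quark moving through N=4 supersymmetric Yang–Mills plasma*, arXiv:hep-th/0605158.

[3] S. S. Gubser, *Drag force in AdS/CFT*, arXiv:hep-th/0605182.

[4] A. Mikhailov, *Nonlinear waves in AdS/CFT correspondence*, arXiv:hep-th/0305196.

[5] M. Chernicoff, J. A. García and A. Güijosa, *Generalized Lorentz–Dirac equation for a strongly-coupled gauge theory*, arXiv:0903.2047.

[6] M. Ali-Akbari and U. Gürsoy, *Rotating strings and energy loss in non-conformal holography*, arXiv:1110.5881.

[7] *Accelerated quarks and energy loss in confinement theory*, arXiv:1510.06139.

[8] Y. Kinar, E. Schreiber and J. Sonnenschein, *Q anti-Q potential from strings in curved space-time: classical results*, arXiv:hep-th/9811192.

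[9] X. Artru, *Classical string phenomenology. How strings work*, Phys. Rept. 97 (1983) 147.

[10] H. Lamb, *On a peculiarity of the wave-system due to the free vibrations of a nucleus in an extended medium*, Proc. London Math. Soc. 32 (1900) 208.

[11] E. B. Bogomolny, *Stability of classical solutions*, Sov. J. Nucl. Phys. 24 (1976) 449.

[12] C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. 70 (1979) 167.

[13] R. L. Jerrard, *Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space*, Anal. PDE 4 (2011) 285.

[14] S. Bhattacharyya, V. E. Hubeny, S. Minwalla and M. Rangamani, *Nonlinear fluid dynamics from gravity*, arXiv:0712.2456.

[15] C. H. Gu, *On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space*, Comm. Pure Appl. Math. 33 (1980) 727.

[16] O. Müller, *The Cauchy problem of Lorentzian minimal surfaces in globally hyperbolic manifolds*, Ann. Global Anal. Geom. 32 (2007) 67.

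[17] C.-L. He and D.-X. Kong, *The motion of relativistic strings in curved space-times*, arXiv:1007.4232.
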